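\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\cal D}}
\newcommand{\G}{{\cal G}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\ee}{{\bf e}}
\newcommand{\kk}{\hat k}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\begin{document}

\title{Stability of Optical Gap Solitons in Nonresonant Quadratic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spectral stability of gap solitons coupled to a rectified (dc)
field in $\chi^{(2)}$ Bragg gratings. We prove that a soliton of any fixed
shape is unstable just above the velocity of the dc wave, and generically
stable just below it. We also prove that {\em stable solitons faster than
the dc wave} exist in almost every medium, which disproves a conjecture of
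Iizuka and Kivshar.
\end{abstract}
\maketitle

A light pulse trapped in the stop band of a noncentrosymmetric Bragg grating
carries with it a rectified, or {\em dc}, field. Iizuka and Kivshar \cite{IK}
derived the coupled-mode equations that include this field and found their
bright gap solitons in closed form. These have the shape of the conventional
gap solitons \cite{AW}, but their coefficients are singular when the soliton
velocity $V$ reaches the velocity $v_0$ of the dc wave. Stability was left
open in Ref.~\cite{IK}, with the conjecture that all solitons with
$v_0<V<v_g$ may be unstable, $v_g$ being the group velocity of light. We call
such solitons {\em supersonic}.

The same equations describe a grating coupled to sound by electrostriction.
In that setting Tasgal, Band, and Malomed \cite{TBM} (see also \cite{TSB})
found in simulations that the long wave weakens the known oscillatory
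instability \cite{BPZ} of subsonic solitons, and that every supersonic soliton
they tested was unstable. They did not treat the solitons immediately above
$v_0$, whose effective nonlinearity has the opposite sign.

Proofs of stability for gap solitons are {\em scarce}, because the energy is
unbounded in both directions. They are available for the integrable Thirring
model \cite{PS} and for small solitons of the Soler model \cite{BC}.
Perturbations of the Thirring model are analyzed in Refs.~\cite{BPZ,KS}, and
other stability diagrams are numerical \cite{num}. None of these works includes
a long wave. For the Zakharov system, which has a long wave but no band gap,
small solitons are known to have no internal mode \cite{MR}. We know of no
proof of stability or instability for the model of Ref.~\cite{IK}.

In this paper we prove three results for that model, without assuming that its
coefficients are small or close to an integrable case. (I) In every medium, a
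soliton of any fixed shape has an {\em oscillatory instability} when $V$ is
slightly above $v_0$, and we find its growth rate. (II) Slightly below $v_0$
it is spectrally stable, always in one half of the gap and generically in the
other half. (III) Small solitons obey an {\em explicit sufficient condition for
stability}, which holds on an interval of supersonic velocities in almost every
medium. The conjecture is thus true in a layer above $v_0$, but {\em false in
general}.

We scale $v_g$ to $1$ and the Bragg coupling to $-1$, and we assume
$0<c\equiv v_0/v_g<1$. In terms of the scaled coefficients $A,B,C,D$ and dc
field $E^{(0,0)}$ of Ref.~\cite{IK}, put $g=-c^2CD\neq0$, $a=A-g$, $b=B-g$,
$\rho=|E_+|^2+|E_-|^2$, and $n=CE^{(0,0)}+g\rho$. The model becomes
\begin{equation}
i(\partial_t\pm\partial_z)E_\pm-E_\mp+(a|E_\pm|^2+b|E_\mp|^2+n)E_\pm=0,
\qquad n_{tt}-c^2n_{zz}=-gc^2\rho_{zz}.
\label{model}
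\end{equation}
Its bright solitons are labeled by a velocity $0\le V<1$, $V\ne c$, and a shape
parameter $0<Q<\pi$. We write $s=\sin Q$, $\lambda_0=\cos Q$,
$\gamma=(1-V^2)^{-1/2}$, $x=\gamma(z-Vt)$, $t'=\gamma(t-Vz)$,
$e_\pm=\gamma(1\pm V)$, and
\[
G=\frac{gc^2}{c^2-V^2},\qquad \Gamma=2\gamma^2(a+G)+b-a,\qquad
\beta=\frac{2\gamma^2V(a+G)}{\Gamma}.
\]
Solitons exist for $\Gamma\ne0$. The substitution $E_\pm\to\pm E_\pm^*$,
$n\to-n$ reverses the signs of $a,b,g,\Gamma$, so we may take $\Gamma>0$. Only
ratios of these constants enter the results, which therefore hold for either
sign. The solitons of Ref.~\cite{IK} are then $n=G\rho$ and
\begin{equation}
\begin{gathered}
E_\pm=\sqrt{e_\pm/\Gamma}\;p_\pm(x)\,e^{i\beta\theta-i\lambda_0t'},\qquad
p_\pm=\sqrt U e^{\pm i\theta/2},\qquad
\tan\frac\theta2=\tan\frac Q2\,\tanh sx,\\
U=\theta'=2(\cos\theta-\lambda_0)=\frac{2s^2}{\cosh2sx+\lambda_0},\qquad
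U'=-2U\sin\theta .
\end{gathered}
\label{sol}
\end{equation}
The spinor $p=(p_+,p_-)^T$ satisfies $\D p=\lambda_0p$, where
\[
\D=\sigma_3\kk+\sigma_1-U(x),\qquad \kk=-i\,d/dx,
\]
and $\sigma_1,\sigma_3$ are Pauli matrices. This self-adjoint Dirac operator
depends on $Q$ alone. It commutes with the conjugation
${\cal C}\psi=\sigma_1\psi^*$, and ${\cal C}p=p$. Below,
$\ip fh=\int f^\dagger h\,dx$, $\|\cdot\|$ without a subscript is the $L^2$
norm, and $\hat f(k)=\int e^{-ikx}f\,dx$. From now on $C$ denotes a generic
constant.

To linearize, we replace $p$ by
$p+\xi e^{-i\mu t'}+({\cal C}\zeta)e^{i\mu^*t'}$ and split $n$ into two waves,
$(\partial_t\pm c\partial_z)n_{1,2}=\pm(gc/2)\rho_z$. Their velocities in the
soliton frame and their couplings are
\[
c_1=\frac{c-V}{1-cV},\quad c_2=-\frac{c+V}{1+cV},\quad
h_1=\frac{gc}{2\Gamma(c-V)},\quad h_2=\frac{gc}{2\Gamma(c+V)}.
\]
We set $\Lambda_j=\mu/c_j$ and $\alpha_j=V+1/c_j$, and note that $|c_j|<1$ and
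$\alpha_j/c_j>0$. Let $P={\rm diag}(p_+,p_-)$, $\uu=(1,1)^T$, $\vv=(1,-1)^T$,
and $\ee=(e_+,e_-)^T$. Since $\partial_z=i\gamma(\kk+V\mu)$ and
$\partial_t=-i\gamma(V\kk+\mu)$ on the perturbation, we obtain
\begin{gather}
(\D-\lambda_0-\mu)\xi=Pm,\qquad(\D-\lambda_0+\mu)\zeta=P\sigma_1m,\qquad
r=P^*\xi+\sigma_1P^*\zeta,\qquad m=M(\mu)r,
\label{lin}\\
M(\mu)=M_K+\ee\ee^T\sum_jh_j\frac{\kk+V\mu}{\kk-\Lambda_j}
=M_0+\mu\,\ee\ee^T\sum_j\frac{h_j\alpha_j}{\kk-\Lambda_j},\qquad
M_K=\frac1\Gamma\begin{pmatrix}ae_+^2&b\\b&ae_-^2\end{pmatrix}.
\label{M}
\end{gather}
Here $r$ is the perturbation of the two intensities. The constant matrix $M_0$
is real and symmetric, with $M_0\uu=\uu+\beta\vv$. The operator
$(\kk-\Lambda_j)^{-1}$ maps $f$ to $i\int^xe^{i\Lambda_j(x-x')}f(x')dx'$, with
the integral starting at $-\infty$ if $c_j>0$ and at $+\infty$ if $c_j<0$.

We call the soliton {\em unstable} if Eqs.~(\ref{lin}) have a nonzero localized
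solution with $\im\mu>0$, and {\em spectrally stable} otherwise. The growth rate
in $t$ is $\im\mu/\gamma$. The wavenumbers at infinity are $\Lambda_j$ and
$\pm k_+$, $\pm k_-$, where $k_\pm^2=(\lambda_0\pm\mu)^2-1$ and $\im k_\pm>0$.
Their imaginary parts have modulus at least $\im\mu>V\im\mu$, so localization at
fixed $t'$ and at fixed $t$ are equivalent. The symmetry $\mu\to-\mu^*$ allows
us to assume $\re\mu\ge0$.

Several exact identities follow from Eqs.~(\ref{lin}). Differentiating $r$, we
find that $m$ cancels:
\begin{equation}
(\kk-\mu)r_+=(\kk+\mu)r_-=q\equiv p^T\sigma_3(\xi+\zeta).
\label{cont}
\end{equation}
For $\varrho=\uu^Tr$, $J=\vv^Tr$, and $R=\ee^Tr=\gamma(\varrho+VJ)$ this gives
\begin{equation}
J'=i\mu\varrho,\qquad \hat R(\Lambda_j)=\gamma\alpha_j\hat J(\Lambda_j).
\label{RJ}
\end{equation}
For any $r$, with $q_\pm=(\kk\mp\mu)r_\pm$, we also have the algebraic identity
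\begin{equation}
\frac{\kk+V\mu}{\kk-\Lambda_j}\,r_\pm=\omega_{j\pm}r_\pm+
\frac{1-\omega_{j\pm}}{\kk-\Lambda_j}\,q_\pm,\qquad
\omega_{j\pm}=\frac{c_j(1\pm V)}{c_j\mp1}.
\label{pf}
\end{equation}
Finally, put $w_j=(\kk-\Lambda_j)^{-1}R$ and define the real quantities
\[
{\cal E}=\ip\xi{(\D-\lambda_0)\xi}+\ip\zeta{(\D-\lambda_0)\zeta}-\ip r{M_0r},
\qquad W=\sum_j\frac{h_j\alpha_j}{c_j}\|w_j\|^2 .
\]
Pairing Eqs.~(\ref{lin}) with $\xi$ and $\zeta$ gives
${\cal E}/\mu-\|\xi\|^2+\|\zeta\|^2=\sum h_j\alpha_j\ip R{w_j}$. Since
$\im\ip R{w_j}=\|w_j\|^2\im\Lambda_j$, the imaginary and real parts show that
every unstable mode satisfies
\begin{gather}
{\cal E}+|\mu|^2W=0,\label{energy}\\
\|\xi\|^2-\|\zeta\|^2+\sum_jh_j\alpha_j\re\ip R{w_j}+W\re\mu=0 .\label{krein}
\end{gather}

We next establish four properties of $\D$. By a {\em resonance} we mean a
nonzero bounded solution of $\D\varphi=\pm\varphi$. Every ${\cal C}$-invariant
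spinor can be written as $(f+i\tau\sigma_3)p$ with real $f,\tau$, and
\begin{equation}
(\D-\lambda_0)(f+i\tau\sigma_3)p=
\left[U^{-1}(U\tau)'-i\sigma_3(f'+2\tau\cos\theta)\right]p .
\label{ft}
\end{equation}

(a) {\em There is no eigenvalue or resonance in $[-1,\lambda_0)$.} Take the
${\cal C}$-invariant solution of $\D\varphi=\lambda\varphi$ that is bounded at
$+\infty$. The relative phase $\phi$ of its components obeys
$\phi'=2(\lambda+U-\cos\phi)$ and tends to $\arccos\lambda$. For $\lambda=-1$
one has $\pi-\phi\sim2\int_x^\infty U$. Hence $\theta<\phi<\pi$ for large $x$.
Neither inequality can fail as $x$ decreases, because $\phi'>0$ where
$\phi=\pi$, and $\phi'<\theta'$ where $\phi=\theta$. So $0<\phi(0)<\pi$. But a
solution bounded at both ends is even or odd under
$\varphi(x)\to\sigma_1\varphi(-x)$, which requires $\phi(0)\in\pi\mathbb Z$.

(b) {\em For every $Q$ there is an eigenvalue $\lambda_*\in(\lambda_0,1)$ whose
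eigenfunction $\varphi_*$ gives a transition current
$J_*=p^\dagger\sigma_3\varphi_*$ with $\hat J_*(k)\ne0$ for all real $k$.}
For $\lambda=\lambda_0+\mu$, Eq.~(\ref{ft}) turns the eigenvalue problem into
$f=Z'/(\mu U)$ and
\begin{equation}
Z''+2\sin\theta\,Z'+\mu(\mu+2\cos\theta)Z=0,\qquad
Z=U\tau=p^\dagger\sigma_3\varphi/2i .
\label{Z}
\end{equation}
Let $\eta=\sech^2sx$ and $\varkappa=\sin^2(Q/2)$, so that
$U=s^2\eta/(1-\varkappa\eta)$. For $\lambda_0\le\lambda\le1$ put
$\delta=(1+\sqrt{1-\lambda^2}/s)/2$. With $\vartheta=\eta\,d/d\eta$,
Eq.~(\ref{Z}) reads
\[
(1-\varkappa\eta)\left[(1-\eta)\vartheta^2-\tfrac12\eta\vartheta
+\delta(1-\delta)\right]Z-(1-\eta)\vartheta Z+\tfrac14\mu\eta Z=0 .
\]
On $x>0$ it has the solution $Z=\sum_{j\ge0}d_j\eta^{\delta+j}$, with $d_0=1$,
$d_{-1}=0$, and
\begin{equation}
\begin{gathered}
(j+1)(j+2\delta)d_{j+1}=B_jd_j-\varkappa(j+\delta-1)(j+\delta-\tfrac12)d_{j-1},\\
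B_j=(1+\varkappa)(j+\delta)^2-\tfrac12(j+\delta)+\varkappa\delta(1-\delta)
-\tfrac14\mu .
\end{gathered}
\label{rec}
\end{equation}
The only singular point on $|\eta|=1$ is $\eta=1$, with exponents $0$ and $1/2$.
Darboux's method \cite{Olver} therefore gives
$j^{3/2}d_j\to-Z'(0)/(2\sqrt\pi s)$, uniformly in $\lambda$. Consequently, if
all $d_j>0$ and $Z'(0)\ne0$ for some $\lambda$, then all $d_j>0$ for nearby
$\lambda$.

This is the situation at $\lambda=\lambda_0$, where $Z'\propto U$, that is,
$dZ/d\eta=(1-\varkappa\eta)^{-1}(1-\eta)^{-1/2}$. At $\lambda=1$, however,
$\delta=1/2$ and $\mu=2\varkappa$, so that $d_1=0$ and $d_2=-\varkappa/8<0$. Let
$\lambda_*>\lambda_0$ be the infimum of the $\lambda$ for which some $d_j\le0$.
By continuity all $d_j\ge0$ at $\lambda_*$, so $\lambda_*<1$. In fact all
$d_j>0$ there, since by Eq.~(\ref{rec}) the first vanishing coefficient would be
followed by a negative one. The definition of $\lambda_*$ then forces $Z'(0)=0$.
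Thus $Z$ extends to an even solution, and $\varphi$ decays like
$\exp(-\sqrt{1-\lambda_*^2}\,|x|)$. Finally, $\hat Z(k)>0$, because $Z$ is a
positive combination of positive powers of $\sech sx$, each of which has a
positive Fourier transform.

(c) {\em For $Q\le\pi/2$ the only eigenvalues are $\lambda_0$ and $\lambda_*$,
and there is no resonance.} The function $F=\uu^T\varphi$ obeys
$-[F'/(1+\lambda+U)]'=(\lambda-1+U)F$. By Sturm comparison, a third
eigenfunction or a resonance at $\lambda=1$ would have at least two zeros. Its
restrictions to the nodal intervals would span a space of dimension at least
three on which $\int F'^2(2+U)^{-1}dx\le\int UF^2dx$, that is,
$\int U(2+U)^{-1}F_\theta^2\,d\theta\le\int F^2d\theta$. From
$U\ge(Q^2-\theta^2)s/Q$ we get
$(Q^2-\theta^2)(2+U)/U\le Q^2+2Q/s\le\pi^2/4+\pi<6$. Hence
$\int_{-Q}^Q(Q^2-\theta^2)F_\theta^2\,d\theta<6\int_{-Q}^QF^2d\theta$ on that
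space. This contradicts the min-max principle, since the Legendre eigenvalues
are $0,2,6,\dots$.

(d) {\em Let $\G$ be the reduced resolvent of $\D$ at $\lambda_0$, and let
$\chi N=p^\dagger\G(Np)$ for scalar $N\in L^2$. Then $L=1-\chi$ is nonnegative,
and its kernel is spanned by $U'$.} This is a second-variation form of the fact
that $U$ is an optimal potential in the Keller inequality of Ref.~\cite{DGPV}.
We check it directly. It suffices to take $N$ real. Put
$\bar N=\int UN/\int U$ and $\G(Np)=(f+i\tau\sigma_3)p$. Equation~(\ref{ft})
gives $\tau'-2\tau\sin\theta=N-\bar N$ and $f'=-2\tau\cos\theta$, with
$\int Uf=0$ and $\tau(\pm\infty)=\pm\bar N/2s$. Therefore
$\ip N{\chi N}=2\int f(U\tau)'=4\int U\tau^2\cos\theta$. Integrating the
identity
$N^2-(\tau'+2\tau\sin\theta-\bar N)^2=-4(\tau^2)'\sin\theta+4\bar N\tau'$, we
find
\[
\ip N{LN}=\|\tau'+2\tau\sin\theta-\bar N\|^2+2\bar N^2/s .
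\]
This vanishes exactly when $\bar N=0$ and $\tau\propto U$, that is, when
$N\propto U'$.

We also use the standard consequences of the Jost construction for a real,
exponentially decaying potential. The operator $\D$ has finitely many
eigenvalues $\lambda_l$, all simple and in $(-1,1)$. After their poles are
subtracted, the kernel of $(\D-\lambda)^{-1}$ is bounded by $C(1+|x'|)$,
uniformly in $x$ and in nonreal $\lambda$, except near an edge $\pm1$ that has
a resonance.

Eliminating $\xi$ and $\zeta$ puts Eqs.~(\ref{lin}) in the Birman--Schwinger
form
\begin{equation}
m=T(\mu)m,\qquad T=M\Pi,\qquad
\Pi(\mu)=X(\lambda_0+\mu)+\sigma_1X(\lambda_0-\mu)\sigma_1,\qquad
X(\lambda)=P^*(\D-\lambda)^{-1}P .
\label{BS}
\end{equation}
The two poles at $\mu=0$ cancel, because $P^*p=U\uu$ is invariant under
$\sigma_1$. For small $\mu$ we measure $m$ in the norm $\sup e^{-s|x|/4}|m|$ and
$r$ in the norm $\sup e^{s|x|/2}|r|$. Then $\Pi$ is compact and analytic. The
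operator $(\kk-\Lambda_j)^{-1}$ is continuous in $\Lambda_j$ up to the real
axis, and analytic for $|\Lambda_j|<s/4$.

The origin needs care, since the translation mode lies there. Let $r_0=U'\uu$
and $m_0=M_0r_0$. From $(\D-\lambda_0)p'=U'p$ and
$(\D-\lambda_0)(iUp)=U'\sigma_3p$ we get $\Pi(0)m_0=r_0$. So $m_0$ is a null
vector of $1-T(0)$ and, $M_0$ and $\Pi(0)$ being symmetric, $\ip{r_0}\cdot$ is a
left null vector. Moreover,
\[
\ip{r_0}{T'(0)m_0}=\ip{r_0}{M'(0)r_0}+\|\G Pm_0\|^2-\|\G P\sigma_1m_0\|^2=0,
\]
because the first term is proportional to $\int UU'$ and
$P\sigma_1m_0={\cal C}Pm_0$. This gives the following {\em counting rule}, a case
of the operator Rouch\'e theorem \cite{GS}. Suppose that along a sequence of
solitons, with $\mu$ suitably rescaled, $T$ converges in norm to $T_\infty$,
uniformly on a disk about the origin. Suppose that $1-T_\infty(0)$ has a
one-dimensional kernel, and that the scalar Lyapunov--Schmidt reduction of
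$1-T_\infty$ vanishes to order exactly two. Then {\em no rescaled unstable
eigenvalues tend to zero}. Indeed, the reductions of $1-T$ converge and already
have a double zero at the origin, so Hurwitz's theorem allows no other zero
nearby.

We now fix the medium and $Q$, and let $\eps=|V-c|\to0$. Then $c_1$ is of order
$\eps$, $c_1\alpha_1\to1$, and
\[
M_K=O(\eps),\qquad h_1=\frac1{2\gamma^2}+O(\eps),\qquad
h_2=\frac{c-V}{4c\gamma^2}+O(\eps^2).
\]
For $\im\mu>0$ the function $(\kk-\Lambda_j)^{-1}f$ is bounded by $\|f\|_1$ and,
after an integration by parts, by $2\|f'\|_1/|\Lambda_j|$. We use the first bound
for $j=2$ and the second for $j=1$ in Eq.~(\ref{pf}), and obtain
\begin{equation}
\|Mr\|_\infty\le C\eps\sum_\pm\left(\|r_\pm\|_\infty+\|q_\pm\|_1
+\|q_\pm'\|_1/|\mu|\right).
\label{small}
\end{equation}
Let $r$ be the part of $\Pi m$ that remains when the resolvent poles are
subtracted. Then $\xi$ and $\zeta$ are bounded by $C\|m\|_\infty$, and their
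derivatives by $C(1+|\mu|)\|m\|_\infty$, provided $\lambda_0\pm\mu$ stay away from
resonances. The functions $q_\pm$ are given by Eq.~(\ref{cont}) up to smooth,
localized terms of finite rank. This part of $T$ therefore has norm at most
$C\eps(1+1/|\mu|)$ on $L^\infty$.

Consider a pole $\mu_l=\lambda_l-\lambda_0>0$, with normalized eigenfunction
$\varphi_l$. Put $r_l=P^*\varphi_l$, $R_l=\ee^Tr_l$, and $J_l=\vv^Tr_l$. These
obey Eq.~(\ref{RJ}) with $\mu=\mu_l$. In a fixed upper half-disk about $\mu_l$ we
have $\Pi=r_l\ip{r_l}\cdot/(\mu_l-\mu)+\Pi_l$. By (a) and Eq.~(\ref{small}), both
$M\Pi_l$ and $Mr_l$ are $O(\eps)$ there. Equation~(\ref{BS}) is thus equivalent
to the analytic scalar equation
\begin{equation}
\mu=\mu_l-\ip{r_l}{(1-M\Pi_l)^{-1}Mr_l}=\mu_l-\ip{r_l}{M(\mu)r_l}+O(\eps^2).
\label{scalar}
\end{equation}
All its roots have $\mu-\mu_l=O(\eps)$. For such $\mu$ the last scalar product
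equals $\Delta_l+O(\eps^2)$, where $\Delta_l$ does not depend on $\mu$ and has
three parts. The part from $M_K$ is real. The part from the first dc wave, after
two integrations by parts, is $-(h_1c_1/\mu_l)\ip{R_l}{(\kk+V\mu_l)R_l}$, which is
also real. The part from the second wave is evaluated at $\mu_l+i0$, and its
imaginary part is $h_2\mu_l|\alpha_2||\hat R_l(\mu_l/c_2)|^2/2$. Using
Eq.~(\ref{RJ}) and $|\alpha_2|\to(1-c^2)/2c$, we find
\begin{equation}
-\im\Delta_l=(V-c)\,\frac{(1-c^2)^3}{64c^4}\,\mu_l|\hat J_l(k_l)|^2+O(\eps^2),
\qquad k_l=-\mu_l\frac{1+c^2}{2c}.
\label{golden}
\end{equation}
For $V>c$ and $\lambda_l=\lambda_*$, this is positive and of order $\eps$, by (b).
The disk $|\mu-\mu_*+\Delta_*|\le\eps^{3/2}$ then lies in the upper half-plane,
and Rouch\'e's theorem gives a root of Eq.~(\ref{scalar}) in it. This proves our
first result.

(I) {\em For all $a$, $b$, $g\ne0$, $0<c<1$, and $0<Q<\pi$ there is $\eps_0>0$
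such that the soliton is unstable for $c<V<c+\eps_0$. It has an eigenvalue
$\mu=\mu_*+O(V-c)$, with the growth rate}
\begin{equation}
\frac{\im\mu}\gamma=(V-c)\,\frac{(1-c^2)^{7/2}}{64c^4}\,
\mu_*|\hat J_*(k_*)|^2+O\big((V-c)^2\big).
\label{rate}
\end{equation}
The leading term does not depend on $a$, $b$, or $g$. The mechanism is the
familiar growth of a mode embedded in a continuum whose energy has the opposite
sign \cite{CPV}. Here the continuum is the backward dc wave, and property (b)
ensures that the coupling to it never vanishes.

For $V<c$ the same mechanism damps the modes. Assume that
\begin{equation}
\D\ \text{has no resonance at }\lambda=1,\qquad
\hat J_l(k_l)\ne0\ \text{ for all }\lambda_l>\lambda_0 .
\label{generic}
\end{equation}
Then Eq.~(\ref{golden}) excludes unstable roots near the poles. Away from the
poles, $T$ has norm at most $C\eps(1+1/|\mu|)$, so any unstable eigenvalue has
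$|\mu|\le C\eps$. Suppose such eigenvalues exist along a sequence $V\to c$, and
normalize $m$. By compactness we may assume that $\Lambda_1\to\Lambda$ and
$m\to\ee N\ne0$. By Eq.~(\ref{ft}), $\G(N\sigma_3p)$ is a scalar function times
$p$, and $p^\dagger\sigma_3p=0$. Hence $\ee^T\Pi(0)\ee=2\gamma^2\chi$, and the
limit of Eq.~(\ref{BS}) is
\begin{equation}
LN=\Lambda(\kk-\Lambda)^{-1}\chi N,\qquad\text{so that}\qquad \kk LN=\Lambda N .
\label{slow}
\end{equation}
In this limit ${\cal E}\to2\gamma^2\ip{\chi N}{LN}$, and
$\Lambda_1w_1\to2\gamma^2LN$ pointwise. Both $h_j$ are positive, so
Eq.~(\ref{energy}) and Fatou's lemma give $\ip{\chi N}{LN}+\|LN\|^2\le0$. Thus
$N\in L^2$ and $\ip N{LN}\le0$. By (d), $LN=0$, and therefore $\Lambda=0$.

We exclude this last case by the counting rule, with $\Lambda_1$ as the rescaled
variable. The limiting kernel is one-dimensional by (d). A zero of order three or
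more would give $N=U'+\Lambda N_1+\Lambda^2N_2$ solving Eq.~(\ref{slow}) up to
$O(\Lambda^3)$, so that $LN_1=iU$ and $\kk LN_2=N_1$. Then $N_1$ is localized and
$\ip U{N_1}=i\ip{U'}{LN_2}=0$. Hence $\ip{LN_1}{N_1}=0$ and $LN_1=0$, a
contradiction. This proves our second result.

(II) {\em Under condition (\ref{generic}), for all $a$, $b$, and $g\ne0$ there is
$\eps_0>0$ such that the soliton is spectrally stable for $c-\eps_0<V<c$.}

By (b) and (c), condition (\ref{generic}) holds {\em for every $c$ when
$Q\le\pi/2$}. It also holds {\em for almost all $(Q,c)$ when $Q>\pi/2$}. Indeed,
the Wronskian of the Jost solutions at $\lambda=1$ is analytic in $Q$ and, by (c),
has only isolated zeros. For a given $Q$, each $\hat J_l$ is analytic and not
identically zero, so it excludes only isolated values of $c$. The dc field
therefore removes the oscillatory instability \cite{BPZ} completely near $v_0$,
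which sharpens the trend seen in Ref.~\cite{TBM}.

We turn to small solitons, fixing $V$ and letting $Q\to0$. Define
\begin{equation}
\begin{gathered}
\Phi=\sum_{j=1,2}h_j|\alpha_j|^3\Big(\frac1{c_j}-\ell\Big)^2,\qquad
\ell=\frac{1-V^2}{\Gamma}\frac{d\Gamma}{dV}=2\beta+2\gamma^2\sum_jh_j\alpha_j,\\
K=\frac{2\gamma^2}\Gamma\left[a(1+V^2)+G-\frac{gc^2V^4}{1-c^2V^2}\right],
\end{gathered}
\label{PhiK}
\end{equation}
and assume that
\begin{equation}
\Phi>0,\qquad K>0,\qquad c_1^2\ne\tfrac12,\qquad c_2^2\ne\tfrac12 .
\label{crit}
\end{equation}
Suppose that unstable eigenvalues exist along a sequence $Q\to0$. As in
Ref.~\cite{BC}, we sort them by their limits. Along a subsequence, either
$|\mu|/s^2\to\infty$ and $\mu$ has a limit (possibly infinite) different from $2$,
or $\mu\to2$, or $\mu/s^2$ has a finite limit $\nu$. We put $y=sx$, $S=\sech y$, and
$Y=(\xi,\zeta)$, and normalize $\|Y\|_\infty=1$. Note that
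$p=sS\uu+O(s^2e^{-|y|})$, and that each $x$-derivative of $p$ gains a factor $s$.

In the first case we write Eqs.~(\ref{lin}) as a first-order system for six
unknowns. Four are the components of $Y$ along the unit eigenvectors of the free
Dirac problem. The inverse of this change of basis has norm
$O[(1+|\mu|)/|k_\pm|]$. If $\mu\not\to0$, the other two unknowns are
$(\kk-\Lambda_j)^{-1}q$, and Eq.~(\ref{pf}) expresses $m$ through them and $r$ with
constant coefficients. If $\mu\to0$, they are $|\mu|^{1/2}w_j$, and
$k_\pm^2\sim\pm2\mu$. In both cases the system has the form
\[
\Psi'=i\,{\rm diag}(\kappa_1,\dots,\kappa_6)\Psi+{\cal A}(x)\Psi,\qquad
\|{\cal A}\|_1\le C,\qquad\|{\cal A}'\|_1\le Cs,
\]
where the $\kappa_i$ are $\pm k_+,\pm k_-,\Lambda_1,\Lambda_2$, and the two dc
unknowns are not coupled directly.

Divide the unknowns into two groups by the sign of $\im\kappa_i$. Up to sign, a
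difference of wavenumbers from opposite groups is a sum of two of the numbers
$k_+$, $k_-$, $\mu/|c_j|$. If $\mu$ has a finite nonzero limit, each of these
numbers tends to a positive real number or to a point of the open upper
half-plane. If $\mu\to\infty$, then $k_\pm=\mu+O(1)$. If $\mu\to0$, every sum that
contains $k_+$ or $k_-$ is of order $|\mu|^{1/2}$. Thus coupled wavenumbers from
opposite groups differ by at least some $d$ with $d/s\to\infty$. For such pairs put
${\cal B}_{ii'}={\cal A}_{ii'}/[i(\kappa_{i'}-\kappa_i)]$, and let the other entries
of ${\cal B}$ vanish. The substitution $\Psi=(1+{\cal B})\tilde\Psi$ removes the
coupling between the groups, up to a remainder of $L^1$ norm $O(s/d)$. We integrate
the group with $\im\kappa_i>0$ from $-\infty$ and the other from $+\infty$.
Gronwall's inequality gives
$\|\tilde\Psi\|_\infty\le C(s/d)\|\tilde\Psi\|_\infty$, which excludes the first case.

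In the other two cases we express $\xi$ and $\zeta$ through the sources
$f_\xi=U\xi+Pm$ and $f_\zeta=U\zeta+P\sigma_1m$, using the free kernel
\begin{equation}
\frac i{2k}\left[\lambda+\sigma_1+k\sigma_3\,{\rm sgn}(x-x')\right]e^{ik|x-x'|},
\qquad\lambda=\lambda_0\pm\mu,\quad k=k_\pm .
\label{free}
\end{equation}
Near $\lambda=1$ or $\lambda=-1$ its only unbounded part is the term with
$\uu\uu^T/k$ or $-\vv\vv^T/k$, respectively. This part produces functions
$F(y)=(i/\kappa)\int e^{i\kappa|y-y'|}f(y')dy'$ with $\kappa=k/s$, and we shall have
$|f|\le Ce^{-|y|}$. They satisfy $-F''-\kappa^2F=2f$ and the {\em outgoing
conditions} $F'\mp i\kappa F=O(e^{-|y|})$ for $\pm y>0$, uniformly in $s$. So if $F$
and $\kappa$ are bounded, a subsequence converges locally uniformly to an outgoing
solution. The outgoing conditions also prevent the maximum of $|F|$ from escaping
to infinity, so our normalization makes the limit nonzero.

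Let $\mu\to2$. We have $\kk Y={\cal A}_0Y+O(|f_\xi|+|f_\zeta|)$, where the constant
matrix ${\cal A}_0$ has the blocks $\sigma_3(\lambda_0\pm\mu-\sigma_1)$. Its
eigenvalues tend to $\pm\sqrt8$ and $0$. Since $c_j^2\ne1/2$, the matrix
$({\cal A}_0-\Lambda_j)^{-1}$ is bounded. Write $R={\cal R}(x)Y$, with the row
${\cal R}$ linear in $p$. Two integrations by parts give
\[
w_j={\cal R}({\cal A}_0-\Lambda_j)^{-1}Y+O(s^2+s\|m\|_\infty).
\]
Hence $\|m\|_\infty=O(s)$, and the sources are $O(s^2e^{-|y|})$. By Eq.~(\ref{free}),
$\xi=O(s)$ and $\zeta=F\vv+O(s)$, with $F=O(s/|k_-|)$. The normalization therefore
keeps $\kappa=k_-/s$ bounded. It follows that ${\cal A}_0Y=O(s)$ and
$w_j=-R/\Lambda_j+O(s^2)$. Thus $r=-sSF\vv+O(s^2)$ and $m=M_1r+O(s^2)$, where
$M_1=M_K-V\ee\ee^T\sum h_jc_j$. Since $1+\vv^TM_1\vv/2=K$, the limit equation is
\[
-F''+2KS^2F=\kappa^2F .
\]
For $K>0$ it has no nonzero bounded outgoing solution. This follows from positivity
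of the operator if $\im\kappa>0$, from constancy of $\im(F^*F')$ if $\kappa$ is real
and nonzero, and from convexity of $|F|^2$ if $\kappa=0$. The second case is
excluded.

Let $\mu/s^2\to\nu$. Now $|w_j|\le\|R\|_1\le C$, so $m=M_0r+O(s^2)$ and the sources
are again $O(s^2e^{-|y|})$. Hence $\xi=F_+\uu+O(s)$ and $\zeta=F_-\uu+O(s)$. Since
$\uu^TM_0\uu=2$, the limit is the linearized cubic nonlinear Schr\"odinger equation,
\[
-F_\pm''-2S^2(2F_\pm+F_\mp)=\kappa_\pm^2F_\pm,\qquad\kappa_\pm^2=-1\pm2\nu .
\]
Its solutions are known \cite{Kaup}. They are
$e^{i\kappa y}\big((\kappa+i\tanh y)^2,S^2\big)$ with $\kappa=\pm\kappa_+$, and the
same with the components exchanged and $\kappa=\pm\kappa_-$. For $\re\nu\ge0$, a
solution outgoing at both ends exists only if $\nu=0$ or $\nu=1/2$.

To exclude $\nu=0$ we use the counting rule. We have $X=(1-X_0)^{-1}X_0$, where
$X_0$ is $X$ with the free kernel (\ref{free}). In the variable $y$, the operators
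$X_0(\lambda_0\pm s^2\nu)$ converge in norm, uniformly for $|\nu|\le1/4$. The limits
are $\uu\uu^T/2$ times the Birman--Schwinger operators of
${\cal H}=(1-\partial_y^2)/2-S^2\ge0$, whose only eigenfunction is $S$. By the
operator Rouch\'e theorem, $\lambda_0$ is the only pole of $X$ in the disk. So $\Pi$
is analytic in the disk and converges on its boundary, hence also inside. The limit
is $\Pi_0(\nu)\uu\uu^T/2$, where
\[
\Pi_0(\nu)=2S{\cal H}^{-1}S+2\nu^2S{\cal H}^{-3}S+O(\nu^4)
\]
and the inverses are reduced ones. Since $\uu^TM_0\uu=2$, it suffices to consider
$1-\Pi_0$. A null vector at $\nu=0$ has the form $SF$, with $F\perp S$ and
$({\cal H}-2S^2)F\propto S$. The kernel of ${\cal H}-2S^2$ is spanned by $S_y$, while
$({\cal H}-2S^2)(S+yS_y)=-S$ and $\int S(S+yS_y)dy=1$. Hence $F\propto S_y$. The zero
is of order exactly two because ${\cal H}^{-3}>0$ on $S^\perp$, and the rule applies.

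There remains the band edge $\nu=1/2$, where the soliton may have an internal mode
that radiates both dc waves. Up to a constant factor, which we remove,
$(F_+,F_-)\to(\tanh^2y,-S^2)$. Then $\varrho/s\to2S_{yy}$, with
$|\varrho|\le Cse^{-|y|}$, and $J=p^\dagger\sigma_3(\xi-\zeta)=O(s^2e^{-|y|})$. By
dominated convergence,
\begin{equation}
I\equiv\int U\varrho\,dx=-\frac\pi2s^2+o(s^2),\qquad
\int x^2\varrho\,dx=\frac{4\pi+o(1)}{s^2}.
\label{mom}
\end{equation}
We need the radiation amplitudes to order $s^2$. From $J'=i\mu\varrho$ and
$\mu\sim s^2/2$,
\[
\hat J(\Lambda_j)=\int J\,dx-\frac{\mu^2}{2c_j}\int x^2\varrho\,dx+O(s^3)
=\int J\,dx+\frac I{c_j}+o(s^2).
\]

The integral $\int J$ depends on corrections to the limiting profile, but two exact
relations determine it. First, we pair both Eqs.~(\ref{lin}) with $p'$, add, and use
$\uu^Tm=\varrho+\beta J+2\gamma\mu\sum h_j\alpha_jw_j$. This gives
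\[
\mu\ip{p'}{\xi-\zeta}=\int U'(\varrho-\uu^Tm)\,dx
=i\mu\int U\Big[\beta\varrho+2\gamma\sum_jh_j\alpha_j(R+\Lambda_jw_j)\Big]dx,
\]
so that $i\ip{p'}{\xi-\zeta}=-(\ell-\beta)I+O(s^3)$. Second, the relation
$\sigma_3\D+\D\sigma_3=2\kk-2U\sigma_3$ gives
\[
i\ip{p'}{\xi-\zeta}=\int(\lambda_0+U)J\,dx+\frac\mu2\ip p{\sigma_3(\xi+\zeta)}
+\int U\vv^Tm\,dx=\int J\,dx+\beta I+O(s^3),
\]
where we used $\vv^Tm=\beta\varrho+O(s^2)$. Therefore $\int J\,dx=-\ell I+O(s^3)$, and
\begin{equation}
\hat J(\Lambda_j)=\left(1/c_j-\ell\right)I+o(s^2).
\label{amp}
\end{equation}

Up to an error $O(e^{-|y|})$, the function $w_j$ equals
$\pm i\hat R(\Lambda_j)e^{i\Lambda_jx}$ for $c_jx>0$ and vanishes for $c_jx<0$. Hence
$\|w_j\|^2=|c_j||\hat R(\Lambda_j)|^2/(2\im\mu)+O(1/s)$. Equations~(\ref{RJ}) and
(\ref{amp}) now give
\[
W=\frac{\gamma^2|I|^2}{2\im\mu}\,[\Phi+o(1)]+O(1/s),
\]
however small $\im\mu$ may be. Since $\Phi>0$ and $|\ip R{w_j}|\le\|R\|_1^2\le C$,
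Eq.~(\ref{krein}) implies $\|\xi\|^2\le\|\zeta\|^2+C$. But $s\|\xi\|^2\to\infty$ by
Fatou's lemma, because $\tanh^2y$ is not square integrable. On the other hand
$s\|\zeta\|^2$ is bounded, by Eq.~(\ref{free}) with $k_-/s\to i\sqrt2$. This
contradiction proves our third result.

(III) {\em If the medium and the velocity satisfy the conditions (\ref{crit}), then
all solitons with sufficiently small $Q$ are spectrally stable.}

These conditions can be met at supersonic velocities. As $V\to c$ we have $K\to1$
and
\[
\frac1{c_1}-\ell\;\to\;\frac{1-c^2}{gc}\left[A(1+c^2)+B(1-c^2)\right]
-\frac{3(1+c^2)}{2c}.
\]
If this limit is not zero, the first term of $\Phi$ is positive and of order
$|V-c|^{-3}$, whereas the second is $O(|V-c|^{-1})$. The conditions on $c_j^2$ exclude
only isolated velocities. Consequently, {\em in every medium with}
\begin{equation}
A(1+c^2)+B(1-c^2)\neq\frac{3g}2\,\frac{1+c^2}{1-c^2}
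\label{almost}
\end{equation}
{\em there is $V_1>c$ such that spectrally stable solitons exist at each velocity
$c<V<V_1$.} This is consistent with (I): it means that the width $\eps_0$ of the
unstable layer tends to zero with $Q$. It is also consistent with Ref.~\cite{TBM},
since $g\Gamma<0$ just above $c$, while the simulated solitons had $g\Gamma>0$.

The stable range need not be narrow. For $a=b=0$ and $V>c$, Eq.~(\ref{PhiK}) gives
\[
K=1+\frac{V^4(V^2-c^2)}{1-c^2V^2},\qquad
\Phi=\frac{V(1-V^2)^4\,(1-7V^2)(1-4V^2-3c^2)}{(V^2-c^2)^3}.
\]
If $c^2\ge1/7$, both are positive for all $c<V<1$. Such a medium has stable solitons
at {\em every supersonic velocity}, with at most two exceptions.

In conclusion, we have proved that the velocity of the dc wave is generically a
stability boundary for gap solitons in quadratic Bragg gratings. The instability just
above it is oscillatory and is caused by emission of the backward dc wave. It does not
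extend to all supersonic solitons, since stable ones exist in every medium that
satisfies Eq.~(\ref{almost}). The results apply equally to gap-acoustic solitons without
viscosity. They concern the spectrum of the linearized problem, for $V$ near $v_0$ or
for small $Q$. Nonlinear stability, and the rest of the $(Q,V)$ plane, remain open.

\end{document}
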